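\documentclass[a4paper,11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage[margin=2.7cm]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{rem}[theorem]{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\ind}{\mathbf{1}}
\newcommand{\fq}{f^{\mathbf q}}
\newcommand{\fa}{f^{\mathbf a}}
\newcommand{\ph}{\varphi}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\Var}{Var}
\DeclareMathOperator{\Cov}{Cov}
\DeclareMathOperator{\Ent}{Ent}
\DeclareMathOperator{\osc}{osc}

\title{Disorder does not move the wetting and pinning thresholds\\ of gradient interfaces on $\Z^d$, $d\geq2$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
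\maketitle

\begin{abstract}
We consider a real-valued gradient interface with a uniformly convex interaction, placed on a random substrate. In dimension two we prove that the quenched free energy is positive if and only if the annealed one is, for i.i.d.\ substrate potentials of arbitrary shape. This determines the critical line of disordered wetting in $2+1$ dimensions in terms of the homogeneous threshold, a question which was open already for the Gaussian free field.

For a square well, with or without a wall, the quenched and annealed critical lines coincide in every dimension $d\geq2$. We also show that the critical behavior found by Giacomin and Lacoin for the Gaussian field is universal. The pinning free energy is quadratic for $d\geq3$, with a constant that does not depend on the interaction. Wetting for $d\geq3$ and pinning for $d=2$ are transitions of infinite order.
\end{abstract}

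\section{The model}

Fix an even function $V\in C^2(\R)$ with $V(0)=0$ and $0<c_-\leq V''\leq c_+<\infty$. Given a finite set $\Lambda\subset\Z^d$ and a boundary condition $\eta$, put
\[
\cH^\eta_\Lambda(\ph)=\sum_{\substack{\{x,y\}\cap\Lambda\neq\varnothing\\ x\sim y}}V(\ph_x-\ph_y),
\qquad
\mu^\eta_\Lambda(d\ph)=\frac1{Z^\eta_\Lambda}e^{-\cH^\eta_\Lambda(\ph)}\prod_{x\in\Lambda}d\ph_x,
\]
where $\ph=\eta$ outside $\Lambda$. The superscript is dropped when $\eta=0$. A quadratic $V$ gives the Gaussian free field.

A \emph{substrate} is an i.i.d.\ family of jointly measurable random functions $W_x:\R\to[0,\infty)$, $x\in\Z^d$, with law $\PP$, such that
\begin{equation}\label{eq:W}
W_x(s)=1\ \text{ for } s>0,\qquad \sup_s\E\big(W_x(s)^2\big)<\infty.
\end{equation}
The disordered interface is obtained by giving the weight $\prod_{x\in\Lambda}W_x(\ph_x)$ to the configuration $\ph$. The main example is the \emph{square well}
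\begin{equation}\label{eq:well}
W_x(s)=\exp\Big((b\,e_x+h)\ind_{\{-a\leq s\leq0\}}-K\ind_{\{s<-a\}}\Big).
\end{equation}
Here $a,b>0$, $h\in\R$, $K\in[0,\infty]$, and the $e_x$ are i.i.d., centered and non-constant, with all exponential moments finite. One speaks of \emph{pinning} if $K=0$ and of \emph{wetting} if $K>0$; the wall is hard if $K=\infty$. A site $x$ is a \emph{contact} if $\delta_x:=\ind_{\{-a\leq\ph_x\leq0\}}$ equals one.

Coquille and Mi\l o\'s \cite{CM2} showed that the Gaussian pinning model can be localized by an environment which is repulsive on average. They displace the field according to the environment, after giving it a small mass if $d=2$, and compare the energy gained with the entropy spent. The critical line of that model was later found in \cite{GL1,Lac}, by methods which rest on decompositions of the Gaussian field into independent parts.

Two questions are left open by these works. The first concerns wetting in the physical dimension $d=2$, where the homogeneous threshold for a hard wall is strictly positive \cite{CV}. Does disorder move this threshold, as it does for $d=1$? The second is whether the known phase diagrams depend on the field being Gaussian. We answer both. For the first we apply the strategy of \cite{CM2} to blocks instead of sites: the interface is kept above the substrate, and is brought down on those blocks where the environment pays for the displacement.

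\section{Results}

With $\Lambda_n=\{1,\dots,n\}^d$, the quenched and annealed free energies in finite volume are
\[
\fq_n=n^{-d}\,\E\log\mu_{\Lambda_n}\Big(\prod_{x\in\Lambda_n}W_x(\ph_x)\Big),\qquad
\fa_n=n^{-d}\log\E\,\mu_{\Lambda_n}\Big(\prod_{x\in\Lambda_n}W_x(\ph_x)\Big).
\]
We set $\fq=\liminf\fq_n$ and $\fa=\limsup\fa_n$. Convergence is never used, and our upper bounds on $\fq$ hold for $\limsup\fq_n$ as well. Jensen's inequality and Lemma \ref{lem:mass} below give $0\leq\fq\leq\fa$.

\begin{theorem}\label{thm:two}
Let $d=2$ and let the substrate satisfy \eqref{eq:W}. Then
\[
\fq>0\quad\text{if and only if}\quad\fa>0.
\]
More precisely, there is a constant $C$, depending only on $c_\pm$ and on the supremum in \eqref{eq:W}, such that for every $k\geq2$
\begin{equation}\label{eq:main}
\fa_k\leq\frac{C\log k}{\sqrt k}+\frac1{k^2}\log\big(1+e^{Ck^2}\fq\big).
\end{equation}
\end{theorem}

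For the square well we write
\[
\ell=\log\E\big(e^{b e_x+h}\big),\qquad \xi_x=e^{be_x+h-\ell},\qquad\sigma^2=\Var(\xi_x).
\]
The annealed model is the homogeneous one with reward $\ell$. In particular $\fq=\fa=0$ when $\ell\leq0$. The critical lines are $h^{\mathbf q}_c(b)=\inf\{h:\fq>0\}$ and $h^{\mathbf a}_c(b)=\inf\{h:\fa>0\}$.

\begin{theorem}\label{thm:well}
For the square well, $h_c^{\mathbf q}(b)=h_c^{\mathbf a}(b)$ for all $d\geq2$, $b>0$ and $K\in[0,\infty]$. Moreover, the following holds as $\ell\downarrow0$, all parameters other than $h$ being fixed.
\begin{enumerate}
\item[(i)] If $d\geq3$ and $K=0$, then $\fq=(1+o(1))\,\ell^2/(2\sigma^2)$.
\item[(ii)] If $d\geq3$ and $K>0$, then $e^{-C(\log\ell)^2}\leq\fq\leq\fa\leq e^{-c(\log\ell)^2}$ for some $c,C>0$.
\item[(iii)] If $d=2$ and $K=0$, then $\exp(-\ell^{-5})\leq\fq\leq\exp(-|\log\ell|^{5/4})$.
\end{enumerate}
\end{theorem}

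\begin{rem}
\begin{enumerate}
\item For $d=2$ and a hard wall, the quenched critical line is therefore
$h=\ell_w-\log\E(e^{be_0})$, where $\ell_w$ is the homogeneous wetting threshold. The order of this transition is not studied here.
\item Theorem \ref{thm:two} requires neither weak disorder nor any information on the homogeneous transition. It also covers wells of random shape, hard walls of random height (bounded above), and the co-membrane weights $\exp((be_x+h)\ind_{\{s\leq0\}})$.
\item By (ii), the homogeneous square-well model has no wetting transition at positive reward when $d\geq3$, for any $V$ in our class.
\end{enumerate}
\end{rem}

\subsection{Related results}

The closest results all concern quadratic $V$. The disordered pinning model was studied first in \cite{CM1,CM2}. For $d\geq3$, Giacomin and Lacoin identified the critical line \cite{GL1} and proved (i) \cite{GL3}. They also proved (ii), with the exact constant in the exponent \cite{GL2}. For $d=2$ and $K=0$, Lacoin \cite{Lac} obtained $\exp(-\ell^{-20})\leq\fq\leq\exp(-|\log\ell|^{3/2})$. What is new in (i)--(iii) is thus the general interaction, while Theorem \ref{thm:two} is new in the Gaussian case too. For the integer-valued SOS model at low temperature, whose interface is rigid, Choi \cite{Choi} recently showed that disorder does not move the wetting point.

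In dimension one, disorder does shift the critical point of the random walk model \cite{GLT}. There is no shift for renewals with loop exponent one, as proved by Alexander and Zygouras \cite{AZ}. Theorem \ref{thm:two} is an analogue of their result for surfaces. The underlying reason is that visiting a set of density $q$ costs at most $(1+o(1))\log(1/q)$ per point. Aiming at atypically favorable regions is the rare-stretch strategy of \cite{BG,GT}.

Several other ingredients are borrowed. The use of a mass and of a shift in Jensen's inequality comes from \cite{CM2}. Translating the field to measure the effect of a wall is a classical device, see \cite{CV}. The upper bound in (i) is that of \cite{GL3}, where the optimal contact density was also identified. The upper bound in (iii) follows the penalization scheme of \cite{Lac}.

\subsection{Tools}

We write $|\cdot|$ for the sup norm on $\Z^d$ and $B_R(x)=\{y:|y-x|\leq R\}$. The outer boundary of $\Lambda$ is $\partial\Lambda$. Constants $c,C>0$ may change from line to line. The following facts are standard; \cite{Fun} is a general reference.

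\medskip\noindent\textbf{(T1) Monotonicity.} The measure $\mu_\Lambda^\eta$, reweighted by any product of one-site weights, satisfies the FKG inequality and is stochastically increasing in $\eta$.

\medskip\noindent\textbf{(T2) Concentration} \cite{BL,Led}. Let $\lambda\geq0$, and let $\nu$ be $\mu^\eta_\Lambda$ reweighted by $\exp(-\frac\lambda2\sum\ph_x^2+\text{a linear form})$. Suppose that
$|F(\ph+\psi)-F(\ph)|^2\leq v\,(c_-\|\nabla\psi\|_2^2+\lambda\|\psi\|_2^2)$ for all $\psi$ vanishing outside $\Lambda$. Then
\[
\Var_\nu F\leq v,\qquad\nu(F-\nu(F)\geq t)\leq e^{-t^2/2v}\quad(t\geq0).
\]
The usual Green function estimates give the following admissible values of $v$.
\begin{itemize}
\item If $0<\lambda\leq\frac14$: $C|\log\lambda|$ for $\ph_x$.
\item If $d=2$: $C\log(2+\operatorname{diam}\Lambda)$ for $\ph_x$, and $C\log(2+|x-y|)$ for $\ph_x-\ph_y$.
\item If $d\geq3$: $C|A|^{2/d-1}$ for the average of $\ph$ over a set $A$.
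\end{itemize}

\noindent\textbf{(T3) One-site marginals.} Let $\nu$ be as in (T2) with $\lambda=0$. The density $g$ of $\ph_x$ satisfies $-2dc_+\leq(\log g)''\leq0$, by differentiation and by Pr\'ekopa's theorem respectively. In particular $g\leq C$, and
\begin{equation}\label{eq:anti}
\nu(\delta_x)\geq c\,(\Var_\nu\ph_x)^{-1/2}\qquad\text{whenever }\nu(\ph_x)\in[-a,a].
\end{equation}
Indeed, a log-concave density is at least $e^{-1}\max g$ at its mean \cite{Fra}. The lower bound on $(\log g)''$ then gives $|(\log g)'|^2\leq4dc_+$ at the mean, so $g\geq c\max g$ within distance $2a$ of it. Finally $\max g\geq(12\Var_\nu\ph_x)^{-1/2}$.

\medskip\noindent\textbf{(T4) Random walk representations} \cite{DGI,FS,Mil}. Call \emph{elliptic} a continuous-time nearest-neighbor walk $X$ with symmetric, time-dependent rates in $[c_-,c_+]$. Let $p_t$ be its kernel, and $p^\Lambda_t$ the kernel of the walk killed at its exit time $\tau$ from $\Lambda$. A solution of the heat equation with such rates is called \emph{caloric}.
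\begin{itemize}
\item For $\nu$ as in (T3), $\Cov_\nu(\ph_x,\ph_y)$ is the average of $\int_0^\infty p_t^\Lambda(x,y)\,dt$ over random elliptic rates, whose law does not depend on $x,y$.
\item There is a coupling of $\mu^\eta_\Lambda$ and $\mu^{\eta'}_\Lambda$ under which $\ph_x-\ph'_x=E_x[(\eta-\eta')(X_\tau)]$ for all $x$, for some random elliptic rates. The difference is a time slice of a caloric function bounded by $\|\eta-\eta'\|_\infty$.
\end{itemize}

\noindent\textbf{(T5) Parabolic estimates} \cite[Appendix B]{GOS}, \cite{DD}. Uniformly over elliptic rates, and with $\bar t=\max(t,1)$,
\[
p_t(x,y)\leq C\,\bar t^{\,-d/2}e^{-c|x-y|/\sqrt{\bar t}},\qquad p_t(x,x)\geq c\,\bar t^{\,-d/2}.
\]
There is $\gamma>0$ such that every $w$ which is caloric in $(t-R^2,t]\times B_R(x)$ satisfies $|w_t(x)-w_t(y)|\leq C(|x-y|/R)^\gamma\sup|w|$ for $y\in B_R(x)$.

For $d\geq3$ it follows that the walk from $x$ hits $y\neq x$ with probability at most $C|x-y|^{2-d}$. This probability is also at most $1-\kappa$ for some $\kappa>0$, since the first jumps may all lead away from $y$.

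\medskip
We shall use the shift argument of \cite{CM2} in the following form. Let $T:\R\to\R$ be $C^1$ with $0<T'\leq1$, and let it act on each coordinate in $\Lambda=\Lambda_n$. For $F$ bounded above and a probability measure $\nu$ with finite relative entropy $\Ent(\nu|\mu_\Lambda)$,
\begin{equation}\label{eq:shift}
\log\mu_\Lambda(e^F)\geq\nu\Big(F(T\ph)+\sum_x\log T'(\ph_x)\Big)-\Ent(\nu|\mu_\Lambda)-Cn^{d-1}\big(T(0)^2+\max_x\nu(\ph_x^2)\big).
\end{equation}
To see this, restrict the integral to the range of $T$, change variables and apply Jensen's inequality. The map $T$ does not increase the energy of an inner edge, and the last term accounts for the boundary edges. We denote by $T_0$ the map given by $T_0(s)=s$ for $s\geq1$ and $T_0(s)=e^{s-1}$ for $s<1$. Thus $T_0>0$, $T_0(s)\geq s$ and $\log T_0'(s)=-(1-s)_+$.

\subsection{Proof of Theorem \ref{thm:two}}

We first keep the field away from the substrate, while pressing it down with a weak force $\lambda\in(0,\frac14]$. Set
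\[
z_\Lambda=\mu_\Lambda\big(e^{-\lambda\sum_x\ph_x}\ind_{\{\ph>0\text{ on }\Lambda\}}\big),\qquad
Q_\Lambda(d\ph)=z_\Lambda^{-1}e^{-\lambda\sum_x\ph_x}\ind_{\{\ph>0\text{ on }\Lambda\}}\,\mu_\Lambda(d\ph).
\]
This costs $O(\lambda|\log\lambda|)$ per site, and under $Q_\Lambda$ a given block is close to the substrate with probability at least $\lambda/4$. The proof works because the same power of $\lambda$ appears in both estimates.

\begin{lemma}\label{lem:mass}
For $d\geq2$, $\liminf_n n^{-d}\log z_{\Lambda_n}\geq-C\lambda|\log\lambda|$.
\end{lemma}

\begin{proof}
Let $\nu_s$ be $\mu_{\Lambda_n}$ reweighted by $\exp(-\frac s2\sum\ph_x^2)$. It is centered, so (T2) gives
\[
\Ent(\nu_\lambda|\mu_{\Lambda_n})\leq-\log\mu_{\Lambda_n}\big(e^{-\frac\lambda2\sum\ph_x^2}\big)
=\frac12\int_0^\lambda\sum_x\nu_s(\ph_x^2)\,ds\leq Cn^d\lambda|\log\lambda|.
\]
Take $T(s)=T_0(s+u)$, with $u$ a large multiple of $|\log\lambda|$. By (T2), $\nu_\lambda(T\ph_x)\leq C|\log\lambda|$ and $\nu_\lambda((1-u-\ph_x)_+)\leq\lambda$. Now apply \eqref{eq:shift} with $\nu=\nu_\lambda$.
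\end{proof}

For the rest of this subsection, $d=2$.

\begin{lemma}\label{lem:cov}
Let $R$ be large, let $\Lambda=B_R(x)$, and let $\nu$ be as in (T3). Then $\Var_\nu\ph_x\geq c\log R$. Moreover, for $r=|y-x|\in[1,\sqrt R]$,
\[
c\log r-C\leq\Cov_\nu(\ph_x,\ph_x-\ph_y)\leq C\log r+C.
\]
\end{lemma}

\begin{proof}
We use (T4) and (T5). For $t\leq R$, the Markov property at time $\tau$ gives $p_t(x,x)-p^\Lambda_t(x,x)\leq Ce^{-c\sqrt R}$. Hence $\int_0^{r^2}p^\Lambda_t(x,x)\,dt$ lies between $c\log r-C$ and $C\log r+C$. Taking $r=\sqrt R$ yields the bound on the variance. Also, $\int_0^{r^2}p_t^\Lambda(x,y)\,dt\leq C$.

For $r^2\leq t\leq R^2$, the H\"older estimate gives $|p_t^\Lambda(x,x)-p^\Lambda_t(x,y)|\leq Ct^{-1}(r/\sqrt t)^\gamma$. For $t\geq R^2$ we have $p^\Lambda_t\leq Ct^{-1}e^{-ct/R^2}$: use the kernel bound on the first and last thirds of $[0,t]$, and the $\ell^2$ decay given by the Poincar\'e inequality on the middle third. Both of these ranges of $t$ contribute $O(1)$.
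\end{proof}

\begin{lemma}\label{lem:low}
There is $C_0$ such that, for all finite $\Lambda\ni x$ and all $k\geq2$,
\[
Q_\Lambda\big(\ph\leq C_0\log k\text{ on }B_k(x)\big)\geq\lambda/4.
\]
\end{lemma}

\begin{proof}
\emph{Step 1: one site.} Lowering by one unit a configuration which exceeds $1$ on $\Lambda_n$ does not increase $\cH_{\Lambda_n}$. Together with FKG, this gives
\[
\prod_{z\in\Lambda_n}Q_{\Lambda_n}(\ph_z>1)\leq Q_{\Lambda_n}(\ph>1\text{ on }\Lambda_n)\leq e^{-\lambda n^2}.
\]
For all but $O(n)$ sites $z$ we have $\Lambda-x+z\subset\Lambda_n$, and then the corresponding factor is at least $Q_\Lambda(\ph_x>1)$ by (T1). The other factors are at least $Q_{\{0\}}(\ph_0>1)>0$. Letting $n\to\infty$ we obtain
\[
Q_\Lambda(\ph_x\leq1)\geq1-e^{-\lambda}\geq\lambda/2.
\]

\emph{Step 2: its surroundings.} Let $G$ be the decreasing event that $\ph_y\leq C'\log(2+|y-x|)$ for all $y\in\Lambda\setminus\{x\}$. It remains to find $C'$ such that $Q_\Lambda(G\,|\,\ph_x\leq1)\geq\frac12$.

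Choose $R$ large with $\Lambda\cup\partial\Lambda\subset B_{\sqrt R}(x)$, and let $\nu_\alpha$ be $\mu_{B_R(x)}$ reweighted by $e^{-\alpha\ph_x}$. The mean $\nu_\alpha(\ph_y-\ph_x)$ vanishes at $\alpha=0$, and its derivative in $\alpha$ is the covariance in Lemma \ref{lem:cov}. For $y\neq x$ in $\Lambda\cup\partial\Lambda$ and $r=|y-x|$, it therefore lies between $\alpha(c\log r-C)$ and $\alpha(C\log r+C)$.

By (T2) and a union bound, there is $A$, independent of $\alpha$, such that with probability at least $\frac12$ each $\ph_y-\ph_x$ is within $A\log(2+r)$ of its mean. Fix $\alpha=A/c$. We find constants $D\geq1$ and $C'$ such that, with $\nu_\alpha$-probability at least $\frac12$, the field $\psi=\ph-\ph_x+D$ is positive on $\Lambda\cup\partial\Lambda$ and belongs to $G$.

Condition $\nu_\alpha$ on this positivity and on the values of $\ph$ outside $\Lambda\setminus\{x\}$. Then $\psi$ is the gradient field in $\Lambda\setminus\{x\}$ conditioned to be positive, with positive values on $\partial\Lambda$ and value $D$ at $x$. By (T1) it dominates $Q_\Lambda(\,\cdot\,|\,\ph_x\leq1)$. Since $G$ is decreasing, the claim follows.
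\end{proof}

\paragraph{The value of a block.} A \emph{block} is a translate of $\Lambda_k$ by a vector of $(k+1)\Z^2$. Distinct blocks are not adjacent. For a block $B$ set
\[
Y_B=\mu_B\Big(\ind_{\{\cH_B\leq C_1k^2\}}\prod_{x\in B}W_x(\ph_x)\Big).
\]
Comparison with Gaussian integrals gives $\mu_B(e^{\cH_B/2})\leq(2c_+/c_-)^{k^2/2}$. By \eqref{eq:W} and the Markov and Jensen inequalities, we can thus fix $C_1$ and $C_2\geq1$ so that
\begin{equation}\label{eq:moments}
\E Y_B\geq e^{k^2\fa_k}-1,\qquad\E Y_B^2\leq e^{C_2k^2}.
\end{equation}

Suppose that $0\leq\eta\leq C_0\log k$ on $\partial B$. If $\cH_B(\ph)\leq C_1k^2$, then the sum of $|\ph_x|$ over the inner endpoints of the $4k$ boundary edges is at most $Ck^{3/2}$, by Cauchy--Schwarz. Hence $\cH^\eta_B(\ph)\leq\cH_B(\ph)+C_3k^{3/2}\log k$. Moreover $Z^\eta_B\leq Z_B$, because $\eta\mapsto Z^\eta_B$ is even and log-concave. With $Y'_B=\frac14e^{-C_3k^{3/2}\log k}\,Y_B$, we get
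\begin{equation}\label{eq:block}
\int e^{-\cH_B^\eta}\prod_{x\in B}W_x(\ph_x)\,d\ph\ \geq\ 4Y'_BZ_B^\eta\ \geq\ 4Y_B'\int_{\ph>0}e^{-\cH^\eta_B-\lambda\sum_x\ph_x}\,d\ph.
\end{equation}

\paragraph{Following the environment.} Fix the substrate, and let $\cA$ be the set of blocks $B\subset\Lambda_n$ with $\lambda Y'_B>1$. Keep only the configurations which are positive outside these blocks and satisfy $G_B=\{\ph\leq C_0\log k\text{ on }\partial B\}$ for every $B\in\cA$. Outside the blocks of $\cA$ we then have $W_x(\ph_x)=1\geq e^{-\lambda\ph_x}$. Inside them we use \eqref{eq:block}. This yields
\[
\mu_{\Lambda_n}\Big(\prod_xW_x(\ph_x)\Big)\geq z_{\Lambda_n}\,Q_{\Lambda_n}\Big(\bigcap_{B\in\cA}G_B\Big)\prod_{B\in\cA}4Y'_B
\geq z_{\Lambda_n}\prod_{B\in\cA}\lambda Y_B'.
\]
The second inequality comes from FKG, the events $G_B$ being decreasing, and from Lemma \ref{lem:low}. Take logarithms and expectations, and use Lemma \ref{lem:mass}. For all $\lambda\in(0,\frac14]$,
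\[
\fq\geq(k+1)^{-2}\,\E\log^+(\lambda Y'_B)-C\lambda|\log\lambda|.
\]
The choice $\lambda=e/t$ turns this into a tail bound:
\[
\PP(Y'_B>t)\leq(k+1)^2\Big(\fq+\frac{C\log t}t\Big),\qquad t\geq4e.
\]
Integrate it up to $t_1=e^{C_2k^2}$. By \eqref{eq:moments}, $\E(Y'_B-t_1)_+\leq1$, so
\[
\E Y'_B\leq Ck^6+(k+1)^2e^{C_2k^2}\fq.
\]
Combined with the first bound in \eqref{eq:moments}, this is \eqref{eq:main}. If $\fq=0$, letting $k\to\infty$ in \eqref{eq:main} gives $\fa=0$. \qed

\subsection{Proof of Theorem \ref{thm:well}}

The equality of the critical lines follows from Theorem \ref{thm:two} if $d=2$, and from (i) and (ii) if $d\geq3$, since the free energies are nondecreasing in $h$.

\subsubsection{Case $d\geq3$}

We lift the field to a height $u$ at which contacts have a small density $\rho$, and remove the disorder one site at a time. Removing it at $x$ costs about $\sigma^2p^2/2$, where $p$ is the probability of a contact at $x$ in the presence of the remaining disorder. We shall single out a class of contacts for which $p$ is at most about $\rho$, whatever that disorder is.

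\begin{lemma}\label{lem:tails}
Let $\rho_x(u)=\mu_\Lambda(\ph_x\leq-u)$. The following holds for $u$ large, uniformly in $\Lambda$ and $x\in\Lambda$.
\begin{enumerate}
\item[(a)] $e^{-Cu^2}\leq\rho_x(u)\leq e^{-cu^2}$. For $t\geq0$, $\rho_x(u+t)\leq e^{-cut}\rho_x(u)$ and $\rho_x(u-t)\leq e^{Cut}\rho_x(u)$.
\item[(b)] There is $c_0\in(0,1)$ such that $\mu_\Lambda(\ph_x\leq-u,\ \ph_y\leq-u)\leq\rho_x(u)^{1+c_0}$ for all $y\neq x$.
\item[(c)] There is an integer $J\geq1$ such that $\mu_\Lambda(\ph\leq-u\text{ on }A)\leq\rho_x(u)^4$ whenever $|A|>J$.
\item[(d)] As $\operatorname{dist}(x,\Lambda^c)\to\infty$, $\rho_x(u)$ converges to a continuous function $\rho(u)$.
\end{enumerate}
\end{lemma}

\begin{proof}
(a) The upper bound is (T2). The lower bound follows from (T3), since $g$ is even and $g(0)\geq c$. The function $-\log\rho_x$ is convex. Comparing its values at $0$, $u$ and $2u$ shows that its slope at $u$ lies in $[cu,Cu]$.

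(b) Condition on $\ph_x=-t$, with $u\leq t\leq(1+\kappa/2)u$, and couple with the field conditioned on $\ph_x=0$. By (T4) and (T5), the conditional mean of $\ph_y$ is at least $-(1-\kappa)t\geq-(1-\kappa/2)u$. By (T2), the conditional probability of $\ph_y\leq-u$ is at most $e^{-cu^2}$. By (a), larger values of $t$ have probability at most $e^{-cu^2}\rho_x(u)$, and $2e^{-cu^2}\leq\rho_x(u)^{c_0}$ for a small $c_0$.

(c) By (T2), the probability is at most $\exp(-cu^2|A|^{1-2/d})$. Now use (a).

(d) Let $\Lambda$ and $\Lambda'$ contain $B_{R+1}(0)$. Sample the values $\eta,\eta'$ of the two fields on $\partial B_R(0)$, and couple the fields inside by (T4). Their difference $w$ satisfies $|w_0-w_y|\leq CR^{-\gamma/2}\|\eta-\eta'\|_\infty$ for $|y|\leq\sqrt R$. By (T2), $\|\eta-\eta'\|_\infty$ has mean $O(\sqrt{\log R})$, and the average of either field over $B_{\sqrt R}(0)$ tends to $0$ in $L^2$. So $w_0\to0$ in $L^1$ as $R\to\infty$, uniformly in $\Lambda,\Lambda'$. The one-site laws thus converge, and their densities are uniformly bounded by (T3).
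\end{proof}

\paragraph{Three types of sites.} Fix $\eps\in(0,\frac1{20})$. Write $\rho=\rho(u)$ and $L=\lceil\rho^{-\vartheta}\rceil$, where $\vartheta>0$ is small in terms of $d$, $c_0$ and $J$. Below, $u$ is large and $\Lambda=\Lambda_n$.

Call $x\in\Lambda$ \emph{low} if $\ph_x\leq0$, and let $N_x$ be the number of low sites in $B_{3L}(x)$. Let $B=B_L(x)$, and let $\eta$ be the configuration on $\partial B$. Say that $x$ is \emph{regular} if $B_{3L}(x)\subset\Lambda$ and
\begin{equation}\label{eq:reg}
\mu_B^\eta(x\text{ is low})\leq(1+\eps)\rho,\qquad\mu^\eta_B(B\text{ has at most }J\text{ low sites})\geq\tfrac12.
\end{equation}
A low site $x$ is of
\begin{itemize}
\item \emph{type 1} if it is regular, $N_x=1$, and $\mu_B^\eta(B\text{ has no low site})\geq1-\eps$;
\item \emph{type 2} if it is regular, $N_x\leq J$, and it is not of type 1;
\item \emph{type 3} otherwise.
\end{itemize}

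\begin{lemma}\label{lem:types}
Let $\ph$ have law $\mu_\Lambda$, and let $q_i$ be the probability that $x$ is of type $i$ for $\ph+u$. If $x$ is far enough from $\Lambda^c$, depending on $u$, then
\[
q_2\leq C\eps^{-1}L^d\rho^{1+c_0},\qquad q_3\leq\rho^3.
\]
\end{lemma}

\begin{proof}
At a site of type 2, either $N_x\geq2$, or the last condition of type 1 fails. The first case is covered by Lemma \ref{lem:tails}(b). By Markov's inequality, the last condition fails with probability at most $CL^d\rho/\eps$. Given such an $\eta$, a regular site is low with probability at most $(1+\eps)\rho$. This bounds $q_2$.

By Lemma \ref{lem:tails}(c) and Markov's inequality, the probability that $N_x>J$, or that the second condition in \eqref{eq:reg} fails, is at most $CL^{d(J+1)}\rho^4\leq\rho^3/2$.

For the first condition, let $q(\eta)$ be the quantile of order $(1+\eps)\rho$ of $\ph_x$ under $\mu^\eta_B$. The condition reads $q(\eta)\geq0$. By (T5), the exit distribution from $B$ of an elliptic walk started at $x$ gives mass at most $C/L$ to each point. The coupling in (T4) and the Sobolev inequality thus give, for finitely supported $\psi$,
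\[
|q(\eta+\psi)-q(\eta)|\leq(C/L)^{1/6}\|\psi\|_6\leq CL^{-1/6}\|\nabla\psi\|_2.
\]
Let $m$ be the mean of $q$, and let $t=u^{-2}$. By (T2), $|q-m|>t$ has probability at most $2\exp(-ct^2L^{1/3})\leq\rho^4$. If we had $m<t$, then $\rho_x(u-2t)\geq(1-\rho^4)(1+\eps)\rho$. This is impossible for large $u$, because $\rho_x(u-2t)\leq e^{C/u}\rho_x(u)$. Hence $m\geq t$, and $q<0$ has probability at most $\rho^4$.
\end{proof}

\begin{lemma}\label{lem:cavity}
Let $w_y(i)\in[1/L,L]$ be arbitrary numbers. Let $\pi$ be $\mu_\Lambda$ reweighted by a factor $w_y(i)$ for each contact $y$ of type $i$, and let $p_i=\pi(x\text{ is a contact of type }i)$. Then
\[
p_1\leq(1+3\eps)\rho,\qquad p_2\leq4L^{C_4}\rho,
\]
where $C_4$ depends only on $d$ and $J$. The bound on $p_1$ remains true if $\pi$ is conditioned on $\ph\geq-a$.
\end{lemma}

\begin{proof}
Condition on the field outside $B=B_L(x)$. We may assume that $x$ is regular.

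If type 1 is possible, there is no low site in $B_{3L}(x)\setminus B$. Compare the event that $x$ is a contact and the only low site of $B$ with the event that $B$ has no low site. The factors of the sites $y\neq x$ are the same on both: they equal $1$ if $|y-x|\leq3L$, and otherwise the type of $y$ is unaffected. When $w_x(1)=1$, this gives $p_1\leq(1+\eps)\rho/(1-\eps)$. A hard wall can only reduce the first event, and leaves the second unchanged. We use the lemma only in this case, so \emph{the normalization $w_x(1)=1$ is part of the hypothesis for the bound on $p_1$}.

For $p_2$, consider the configurations in $B$ with at most $J$ low sites. At most $J$ sites of $B$ carry a factor. Outside $B$, the factor of $y$ can depend on the configuration in $B$ only if $y$ is low, $|y-x|\leq4L$, and $B_{3L}(y)\setminus B$ has at most $J$ low sites. Covering $B_{4L}(x)$ by $3^d$ cubes of diameter at most $3L$ shows that there are at most $3^dJ$ such $y$. The total weight therefore varies by a factor at most $L^{C_4}$ over these configurations. We conclude by \eqref{eq:reg}.
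\end{proof}

\paragraph{Lower bound in (i).} Choose $u$ so that $\rho=\ell/\sigma^2$. Let $\zeta_x$ be the point of $[1/L,L]$ nearest to $e^{be_x+h}$. Replacing the contact weights by the $\zeta_x$ changes $\fq_n$ by at most $\E(|be_0+h|-\log L)_+$, which is smaller than any power of $\rho$. Similarly, $\E\zeta_x=1+\ell+o(\ell)$ and $\E(\zeta_x-1)^2=\sigma^2+o(1)$. We then lower the weight of the contacts of type 3 to $1/L$.

Now treat the sites one after another. At $x$, let $Z'$ be the current partition function with $w_x(1)=w_x(2)=1$, and let $p=p_1+p_2$ be as in Lemma \ref{lem:cavity} for the corresponding measure. The current partition function is $Z'(1+p(\zeta_x-1))$, and $\zeta_x$ is independent of $(Z',p_1,p_2)$. Since $pL\to0$ and $p^2\leq p_1^2+2pp_2$, averaging over $\zeta_x$ gives
\[
\E_{\zeta_x}\log\big(1+p(\zeta_x-1)\big)\geq(1-\eps)\ell p-\frac{1+\eps}2\sigma^2p^2
\geq p_1v_1+p_2v_2\geq\log(1+p_1v_1+p_2v_2),
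\]
where
\[
v_1=(1-\eps)\ell-\tfrac12(1+\eps)(1+3\eps)\sigma^2\rho,\qquad v_2=-CL^{C_4}\rho.
\]
So the expected logarithm does not increase when $\zeta_x$ is replaced by the deterministic weights $w_x(i)=1+v_i$, $i=1,2$. These lie in $[1/L,L]$, and the procedure can continue.

When no disorder is left, apply \eqref{eq:shift} with $\nu=\mu_\Lambda$ and $T(s)=s+u$. By Lemmas \ref{lem:tails}(a) and \ref{lem:types}, a site far from the boundary is a contact of type 1 with probability $(1+o(1))\rho$. For $\vartheta$ small we obtain
\[
\fq\geq(1+o(1))\rho v_1-C\eps^{-1}L^{d+C_4}\rho^{2+c_0}-\rho^3\log L-o(\rho^2)\geq(1-C\eps)\frac{\ell^2}{2\sigma^2}.
\]
Here $\eps$ is arbitrarily small.

\paragraph{Lower bound in (ii).} It is enough to treat $K=\infty$. Take $u=A|\log\ell|$ with $A$ large, so that $\rho$ is smaller than any power of $\ell$. Repeat the above procedure, now giving the weight $1/L$ to the contacts of types 2 and 3. Only the bound on $p_1$ is needed, and $v_1\geq\ell/2$. Apply \eqref{eq:shift} with $\nu=\mu_\Lambda$ and
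\[
T(s)=-a+\tfrac a2\,T_0\big(\tfrac2a(s+u+a)\big).
\]
The field $T\ph$ stays above $-a$, dominates $\ph+u$, and has the same low sites. By (T1), a site of type 1 for $\ph+u$ is a contact of type 1 for $T\ph$. By Lemma \ref{lem:tails}(a), the Jacobian costs $\frac2a\int_{a/2}^\infty\rho_x(u+t)\,dt\leq Ce^{-cu}\rho_x(u)$ per site. Therefore
\[
\fq\geq\rho\big(\ell/4-\rho^{c_0/2}-Ce^{-cu}\big)\geq\rho\ell/8\geq e^{-C(\log\ell)^2}.
\]

\paragraph{Upper bounds.} If $K=0$, inserting the weights one at a time shows that
\[
\fq_n\leq\sup_{p\in[0,1]}\E\log\big(1+p(e^\ell\xi_0-1)\big).
\]
Since $\log(1+y)\leq y-y^2/2+y^3/3$, the expectation is at most $(e^\ell-1)p-(1-o(1))\sigma^2p^2/2$ for $p\leq\sqrt\ell$. It vanishes at $p=0$, is negative at $p=\sqrt\ell$, and is concave, so it is negative beyond $\sqrt\ell$. This completes (i).

Let $K>0$ and $\overline W=\E W_0$. By Cauchy--Schwarz, it suffices to bound $\mu_\Lambda(\prod\overline W(\ph_x)^2)$, the product being over the sites of one parity. Given the other sites, these heights are independent, and each has a density $g$ with $2dc_-\leq-(\log g)''\leq2dc_+$. Let $t$ be the mode of $g$, and let $P_1$ and $P_2$ be the masses of $[-a,0]$ and $(-\infty,-a)$. The site contributes the factor
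\[
1+(e^{2\ell}-1)P_1-(1-e^{-2K})P_2.
\]
Translation by $a$ gives $P_2\geq e^{-C(1+t_+)}P_1$. So the factor is at most $1$ unless $t\geq c|\log\ell|$, and in that case $P_1\leq e^{-c(\log\ell)^2}$. This completes (ii). \qed

\subsubsection{Case $d=2$}

Let $K=0$. Jensen's inequality and \eqref{eq:anti} give $\fa_k\geq c\ell/\sqrt{\log k}$. Taking $k=\lceil\ell^{-9/4}\rceil$ in \eqref{eq:main}, we find $\fq\geq e^{-Ck^2}\geq\exp(-\ell^{-5})$.

For the upper bound, we show that a contact has a sizable chance of producing a cluster of contacts, which the disorder then penalizes. Set
\[
R=\lfloor\ell^{-1/10}\rfloor,\qquad k=\lceil|\log\ell|^{2/3}\rceil,\qquad\eps_\ell=\exp(-|\log\ell|^{5/4}).
\]
Call $x$ \emph{dense} if $B_k(x)$ contains at least $\theta=c_1k^2/\sqrt{\log k}$ contacts, where $c_1$ is a small constant.

\begin{lemma}\label{lem:dense}
Let $\ell$ be small, and let $\nu=\mu^\eta_{B_R(x)}$ with $\osc\eta\leq R^{\gamma/2}$. Then
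\[
\nu(\delta_x)\leq\eps_\ell+\ell^{-1/2}\,\nu(x\text{ is dense}).
\]
\end{lemma}

\begin{proof}
Assume that $\nu(\delta_x)>\eps_\ell$. Let $\Psi(s)=\log\nu(e^{-s\ph_x})$, and let $\nu_s$ be the corresponding tilted measure. By Lemma \ref{lem:cov}, $\Psi''\geq c\log R$. So $\Psi$ has a minimizer $\alpha$, with $\nu_\alpha(\ph_x)=0$ and $\Psi(\alpha)\leq-c\alpha^2\log R$. From $\nu(\delta_x)\leq e^{a|\alpha|+\Psi(\alpha)}$ we deduce $|\alpha|\leq C|\log\ell|^{1/8}$.

Let $y\in B_{k+2}(x)$. Coupling $\nu$ with a constant boundary condition, (T4) and (T5) give $|\nu(\ph_y-\ph_x)|\leq1$. Lemma \ref{lem:cov} then gives $|\nu_\alpha(\ph_y-\ph_x)|\leq C(1+|\alpha|)\log k$. Let $H$ be a large multiple of $(1+|\alpha|)\log k$. By (T2), $|\ph_y-\ph_x|\leq H$ for all these $y$, except with $\nu_\alpha$-probability $k^{-10}$. On the other hand $\nu_\alpha(\delta_x)\geq c/\sqrt{\log R}$ by \eqref{eq:anti}, which is much larger. Undoing the tilt on $\{\delta_x=1\}$,
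\[
\nu\big(|\ph|\leq H+a\text{ on }B_{k+2}(x)\big)\geq\tfrac12e^{-a|\alpha|}\nu(\delta_x).
\]

Let $\Gamma=\{y:|y-x|=k+1\}$. Given a configuration off $\Gamma$ which is bounded by $H+a$ next to $\Gamma$, all sites of $\Gamma$ are contacts with probability at least $e^{-CkH^2}$. Given such values on $\Gamma$, each height in $B_k(x)$ has mean in $[-a,0]$ by (T1). By \eqref{eq:anti}, the expected fraction of contacts in $B_k(x)$ is then at least $c/\sqrt{\log k}$. If $c_1$ is small, $x$ is thus dense with conditional probability at least $c/\sqrt{\log k}$. Altogether $\nu(x\text{ is dense})\geq e^{-CkH^2}\nu(\delta_x)$, and $kH^2=o(|\log\ell|)$.
\end{proof}

Tile $\Z^2$ by squares $S$ of side $R$, and put $S^+=\bigcup_{x\in S}B_{R+1}(x)$. Use $16$ colors, so that the sets $S^+$ of a given color are disjoint and not adjacent. We consider only the squares with $S^+\subset\Lambda_n$; they cover all but $O(n)$ sites. Let $D_S$ be the event that $S$ contains a dense site, and let $O_S=\{\osc_{S^+}\ph>R^{\gamma/2}\}$.

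For a family $\cA$ of squares of one color,
\begin{equation}\label{eq:peierls}
\mu_{\Lambda_n}\Big(\bigcap_{S\in\cA}O_S\Big)\leq\big(CR^4e^{-cR^\gamma/\log R}\big)^{|\cA|}\leq\eps_\ell^{|\cA|}.
\end{equation}
To prove this, choose two points $y_S,z_S$ in each $S^+$ and apply (T2) to $\sum_S(\ph_{y_S}-\ph_{z_S})$. Effective resistances within $S^+$ are $O(\log R)$, so one may take $v=C|\cA|\log R$.

Let $m=\E(e_0\xi_0)>0$. Let $I_S$ be the indicator of the event that $\sum_{y\in B_k(x)}e_y\geq m\theta/2$ for some $x\in S$. Chernoff's bound gives $\E I_S\leq R^2e^{-ck^2/\log k}\leq\eps_\ell$. Denote by $\E_\ph$ the expectation under the product law in which $e_x$ is tilted by $\xi_x$ at each contact of $\ph$. By Jensen's inequality,
\begin{equation}\label{eq:pen}
n^2\fq_n\leq\sum_S\E I_S+\log\mu_{\Lambda_n}\Big(\E_\ph\,e^{\ell\sum_x\delta_x-\sum_SI_S}\Big).
\end{equation}
On $D_S$, Chebyshev's inequality gives $\E_\ph I_S\geq\frac12$, because $\theta/k\to\infty$. We apply H\"older's inequality over the colors. Within one color the $I_S$ are independent under $\E_\ph$, so it suffices to bound $\mu_{\Lambda_n}(\prod_SF_S)$, where the product is over one color and
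\[
F_S=e^{16\ell\sum_{x\in S}\delta_x}\big(1-\tfrac14\ind_{D_S}\big)\leq1+32\ell\sum_{x\in S}\delta_x-\tfrac14\ind_{D_S}.
\]

Given the field outside the sets $S^+$, the fields in these sets are independent. Write $\bar\mu$ for this conditional law. Lemma \ref{lem:dense} and the Markov property give $\bar\mu(\delta_x)\leq\eps_\ell+\ell^{-1/2}\bar\mu(D_S)+\bar\mu(O_S)$ for $x\in S$. Since $\ell^{1/2}R^2\to0$, we get $\bar\mu(F_S)\leq1+\eps_\ell+\bar\mu(O_S)$. Expanding the product and using \eqref{eq:peierls},
\[
\mu_{\Lambda_n}\Big(\prod_SF_S\Big)\leq\mu_{\Lambda_n}\Big(\prod_S(1+\eps_\ell+\ind_{O_S})\Big)\leq(1+2\eps_\ell)^{n^2/R^2}.
\]
Inserting this in \eqref{eq:pen}, we conclude that $\limsup_n\fq_n\leq3\eps_\ell/R^2\leq\eps_\ell$. \qed

\end{document}
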